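\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\eps{\varepsilon}
\def\cN{\mathcal N}
\def\In{\mathrm{in}}
\def\Out{\mathrm{out}}

\title[Failure of scattering for defocusing NLS]{Failure of Scattering for Defocusing NLS with Non-Negative Trapping Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the defocusing nonlinear Schr\"odinger equation in $\R^3$
$$
i\partial_tu+\Delta u=|u|^2u+V(x)u+K(x)\big(1+h(x,|u|^2)\big)|u|^{2\sigma}u,
$$
where $V,K\ge0$ are smooth and compactly supported and $h$ is small. This equation has a convex energy, no linear bound state and no standing wave. We show that it can nevertheless fail to scatter. For every $0<\sigma<2$, we construct $V$, $K$ and $h$, with $h$ arbitrarily small in any given $C^k$ norm, for which there is a smooth, time-periodic, exponentially localized solution. Thus the repulsivity assumption of defocusing scattering theory cannot be removed in this class. The proof combines a gluing argument, by which a nonlinear shell emits or absorbs small waves exactly, with a trap that confines positive frequencies better than negative ones.
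\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of solutions to
\begin{equation}\label{eqNLS}
\begin{cases}
i\partial_tu+\Delta u=|u|^2u+V(x)u+K(x)\big(1+h(x,|u|^2)\big)|u|^{2\sigma}u,\\
u(0)=u_0\in H^1(\R^3),
\end{cases}
\end{equation}
where $0<\sigma<2$. The defocusing cubic equation is perturbed by a linear potential $V\ge0$ and a nonlinear potential $K\ge0$, both localized in space. The function $h$ is a small relative correction to the power $|u|^{2\sigma}$. Every term on the right-hand side is defocusing, and we ask whether this is enough to make all solutions disperse. We show that it is not.

Write the right-hand side of \eqref{eqNLS} as $f(x,|u|^2)u$ and set $F(x,s):=\int_0^sf(x,s')\,ds'$. The flow conserves the mass and the energy
$$
M[u]:=\int|u|^2\,dx,\qquad E[u]:=\frac12\int|\nabla u|^2+F(x,|u|^2)\,dx.
$$
For $V=K=0$, Ginibre and Velo \cite{GV} proved that every solution scatters: there exist $u_\pm\in H^1$ with
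\begin{equation}\label{eqScat}
\|u(t)-e^{it\Delta}u_\pm\|_{H^1}\to0\quad\text{as }t\to\pm\infty.
\end{equation}
Their proof rests on the Morawetz inequality, which survives the addition of a \emph{repulsive} potential, that is, one with $x\cdot\nabla V\le0$. Large data scattering has accordingly been obtained for potentials that are repulsive, or nearly so \cite{BV,Ho,La}. References for nonlinear potentials and for obstacles can be found in \cite{LS2}.

The linear theory needs no such condition, and Hong \cite{Ho} asked whether the nonlinear theory does. For general potentials, Soffer and Stewart \cite{SS} split one-dimensional solutions into a free wave and a weakly localized part. Tao \cite{Ta} obtained a compact attractor for radial solutions in high dimension, and recast the soliton resolution conjecture as the statement that every almost periodic solution is a standing wave. For non-negative potentials, this statement predicts that the attractor is trivial.

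Several recent works replace repulsivity by damping. Lafontaine and Shakarov proved scattering for trapping metrics with a localized linear damping \cite{LS1} (see also \cite{FMSWZ}), and for trapping nonlinear potentials with a nonlinear damping \cite{LS2}. In \cite{LS2}, the damping has to act both where the potential is negative and where it is not repulsive. Standing waves are expected to account for the first requirement. To our knowledge, no obstruction accounting for the second was known.

We measure $h$ in the norm
$$
\|h\|_k:=\max_{|\alpha|+j\le k}\ \sup_{x\in\R^3,\,s>0}\big|\partial_x^\alpha(s\partial_s)^jh(x,s)\big|,
$$
which is invariant under dilations in $s$, and we work in the following class.

\begin{assum}\label{assum}(Defocusing structure)
The potentials $V,K\in C_c^\infty(\R^3)$ are non-negative. The function $h\in C_c^\infty(\{|x|<2\}\times(0,\infty))$ is real and satisfies $\|h\|_1\le\sigma/40$.
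\end{assum}

None of the usual obstructions to scattering occurs in this class, and $h$ is too small to affect the Morawetz argument.

\begin{prop}\label{propBasic}
Under Assumption \ref{assum}, the following hold.
\begin{enumerate}
\item We have $f\ge0$ and $\partial_sf\ge1$. All $H^1$ solutions are global and bounded in $H^1$.
\item The operator $-\Delta+V$ has no eigenvalue, and \eqref{eqNLS} has no standing wave $e^{-i\omega t}\phi(x)$ with $\omega\in\R$ and $0\ne\phi\in H^1$.
\item If moreover $x\cdot\nabla V\le0$ and $x\cdot\nabla K\le0$, every solution satisfies
\begin{equation}\label{eqLED}
\int_\R\int\langle x\rangle^{-7}|u|^2\,dx\,dt<\infty.
\end{equation}
\end{enumerate}
\end{prop}

Our main result is that, without repulsivity, a solution can remain localized forever.

\begin{thm}\label{thmMain}
Let $0<\sigma<2$, let $k\ge1$ be an integer and let $\eps_\star>0$. There exist $V,K,h$ satisfying Assumption \ref{assum}, with $\|h\|_k\le\eps_\star$, for which \eqref{eqNLS} has a nonzero solution $u\in C^\infty(\R\times\R^3)$ such that
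$$
u(t+2\pi,x)=u(t,x),\qquad|\partial_{t,x}^\alpha u(t,x)|\le C_\alpha e^{-|x|}\quad\text{for all }\alpha.
$$
In particular, $u$ scatters in neither time direction, the local energy decay \eqref{eqLED} fails, and $u\notin L^4(\R^+\times\R^3)$.
\end{thm}

By Proposition \ref{propBasic}, this solution is a breather for an equation that has no standing wave. Hence resolution into standing waves and radiation fails as well.

Let us describe the proof. If $u=\sum_nu_n(x)e^{-int}$ is a nonzero periodic solution, then
$$
\sum_{n\in\Z}n\|u_n\|_{L^2}^2=\frac1{2\pi}\int_0^{2\pi}\int|\nabla u|^2+f(x,|u|^2)|u|^2\,dx\,dt>0.
$$
So the positive frequencies dominate. Each of them lies in the continuous spectrum, and its radiation has to vanish exactly. We achieve this with two devices.

The first is a \emph{nonlinear shell}. Consider a spherical shell on which $K>0$ and the solution is a slightly modulated wave, with $|u|^2$ a strictly monotone function of $\cos t$. There, every real even periodic function of time is a function of $(x,|u|^2)$, and so can be absorbed in $h$. It follows that two nearby solutions can be glued across the shell, provided that the continuity equation is respected. Time-reversal symmetry allows us to solve that equation periodically. The shell can therefore emit or absorb any wave that is small compared with the dominant one.

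This suggests placing one shell in a cavity, where a positive frequency dominates, and letting it emit a small wave of negative frequency. A second shell, surrounding everything, would absorb the positive frequencies that leak out. But the negative frequencies have to dominate on the second shell, whereas a barrier attenuates them \emph{more} than the positive ones. The second device reverses this order. We use \emph{two cavities in phase opposition}, inside a high barrier crossed by a narrow valley along their plane of symmetry. The positive frequencies are odd across this plane and cannot use the valley. The negative ones can. We make the whole trap small, so that the field on the outer shell is almost radial. The exterior solution is then constructed from infinity, and the cubic term is added perturbatively at the end.

Some comments on the scope of the result are in order.

We do not settle the case $h=0$, which remains open. The potentials $V$ and $K$ depend on $k$ and $\eps_\star$, and they are large. Theorem \ref{thmMain} does show that scattering for all $V,K\ge0$ and $h=0$, if true, cannot be proved by an argument that tolerates a perturbation $h$ of size independent of $V$ and $K$. We also use the linear potential, which corresponds to the exponent $\sigma_3=0$ left aside in \cite{LS2}, so we say nothing about a purely nonlinear trap.

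Periodic solutions with frequencies in the continuous spectrum are generically destroyed by radiation \cite{Si}, and virial identities exclude breathers for many homogeneous Schr\"odinger equations \cite{AC}. The closest existence results that we know concern wave and Klein--Gordon equations. In \cite{BCLS,HR,HOR}, a periodic or perturbed periodic medium is designed so that all harmonics fall in spectral gaps. In \cite{KK}, solutions with several frequencies are found for nonlinearities concentrated at points. Here the spectrum is $[0,\infty)$, and the radiation is cancelled by the nonlinearity itself.

Several of our tools are classical. Reading off a coefficient from a prescribed solution goes back to von Neumann and Wigner \cite{vNW}. We also use shrinking analytic norms as in the abstract Cauchy--Kovalevskaya theorem \cite{Ni}, H\"ahner's periodic Faddeev operator \cite{Ha}, and Agmon's weighted identity \cite{Ag}.

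\subsection*{Notations}
We set $\T:=\R/2\pi\Z$, $\langle x\rangle:=(1+|x|^2)^{1/2}$ and
$$
P:=i\partial_t+\Delta,\qquad\cN(u):=|u|^{2\sigma}u,\qquad m:=2k+4.
$$
The numbers $\sigma$ and $k$ are fixed throughout. The norm $C^m$ involves derivatives in both $t$ and $x$. We denote by $e_1,e_2,e_3$ the canonical basis of $\R^3$. The symbols $\lesssim$ and $O(\cdot)$ hide constants independent of the parameter being sent to its limit, which is $\eps$ in Sections \ref{S:shell} and \ref{S:carriers} and $\lambda$ in Section \ref{S:trap}.

\section{Preliminaries}

\subsection{Standing waves and the Morawetz identity}

\begin{proof}[Proof of Proposition \ref{propBasic}]
We have $\partial_s((1+h)s^\sigma)=s^{\sigma-1}(\sigma(1+h)+s\partial_sh)>0$. The nonlinearity is energy subcritical, so (1) follows from the standard local theory \cite{Ca} and the conservation laws.

For (2), in both cases we have $(-\Delta+W)\phi=\omega\phi$ with $0\le W\in L^{3/2}(\R^3)$. Testing against $\phi$ gives $\omega>0$. By Ionescu and Jerison \cite{IJ}, $-\Delta+W$ has no positive eigenvalue when $W\in L^{3/2}(\R^3)$.

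For (3), we use the Morawetz identity with weight $\langle x\rangle$ (compare \cite[Section 2]{LS2}). With $s=|u|^2$, it reads
\begin{multline*}
\frac d{dt}\operatorname{Im}\int\bar u\nabla u\cdot\nabla\langle x\rangle\,dx=\int2D^2\langle x\rangle\nabla u\cdot\nabla\bar u+\frac{15}2\langle x\rangle^{-7}|u|^2\,dx\\
+\int(sf-F)\Delta\langle x\rangle-\nabla\langle x\rangle\cdot\nabla_xF\,dx.
\end{multline*}
Here $sf-F\ge(\sigma/3-2\|h\|_1)Ks^{\sigma+1}\ge\frac\sigma4Ks^{\sigma+1}$, and the terms containing $\nabla V$ or $\nabla K$ are non-negative. The term containing $\nabla_xh$ is bounded by $\frac\sigma{20}Ks^{\sigma+1}$ and supported in $\{|x|<2\}$, where $\Delta\langle x\rangle\ge\frac12$. So the last integral is non-negative, and we conclude by integrating in time.
\end{proof}

\subsection{Reversible solutions}
A function $u$ on $\T\times\Omega$ is \emph{reversible} if $u(-t,x)=\overline{u(t,x)}$. Equivalently, $u=\sum_nu_n(x)e^{-int}$ with all $u_n$ real. This class is preserved by $P$ and by $u\mapsto f(x,|u|^2)u$ for real $f$.

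We will use the following form of Whitney's theorem on even functions \cite{Wh}.

\begin{lem}\label{lemEven}
A smooth function $g(t,x)$, even in $t\in\T$, can be written $g=\tilde g(\cos t,x)$, where $\tilde g(y,x)$ is smooth, supported in $|y|<2$, and $\|\tilde g\|_{C^k}\le C\|g\|_{C^{2k}}$. Moreover, $\tilde g(\cdot,x)=0$ whenever $g(\cdot,x)=0$.
\end{lem}

\begin{proof}
The operator $\partial_y=-(\sin t)^{-1}\partial_t$ is bounded from even $C^{j+2}(\T)$ functions to even $C^j(\T)$ functions. This gives the result for $|y|\le1$. We then apply Seeley's extension operator \cite{Se} in the variable $y$.
\end{proof}

The next lemma perturbs a periodic solution on a ball. Since no boundary condition is imposed, no small divisor appears.

\begin{lem}\label{lemPert}
Let $0<R_2<R_1<\pi$, and let $U$ be a smooth reversible solution of $PU=G(x,U)$ for $|x|<R_1$. Assume that $G(x,u)=g(x,|u|^2)u$ with $g$ real, and that $G$ is smooth near the graph of $U$. Then, for small $\eta>0$, the equation
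$$
Pu=G(x,u)+\eta|u|^2u
$$
has a smooth reversible solution $U_\eta$ for $|x|\le R_2$, and $U_\eta\to U$ in $C^m$ as $\eta\to0$.
\end{lem}

\begin{proof}
We follow \cite{Ha} and work on $\T\times(-\pi,\pi)^3$, with Sobolev spaces defined by the basis $e^{-int+i\xi\cdot x}$, $\xi\in(\Z+\frac12)\times\Z^2$. For $\Lambda>0$, the operator $e^{-\Lambda x_1}Pe^{\Lambda x_1}$ has symbol $n-|\xi|^2+\Lambda^2+2i\Lambda\xi_1$, of modulus at least $\Lambda$. Its inverse $\mathcal E$ therefore has norm at most $1/\Lambda$ on every $H^s$, and it preserves reversibility.

Let $\zeta\in C_c^\infty(\{|x|<R_1\})$ be real and equal to $1$ for $|x|\le R_2$. We look for $u=U+e^{\Lambda x_1}y$ with
$$
y=\mathcal E\Phi_\eta(y),\qquad\Phi_\eta(y):=\zeta e^{-\Lambda x_1}\big(G(x,u)-G(x,U)+\eta|u|^2u\big).
$$
We have $\Phi_0(0)=0$, and $\Phi_0'(0)$ is the real-linear multiplication by $\zeta\,d_uG(x,U)$, which does not depend on $\Lambda$. Fix $\Lambda$ larger than twice its norm on $L^2$, $H^1$ and $H^{m+3}$. The implicit function theorem gives reversible solutions $y_\eta\to0$ in $H^{m+3}\subset C^m$.

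It remains to check smoothness. For small $\eta$, the operator $\mathcal E\Phi_\eta'(y_\eta)$ has norm less than $1$ on $L^2$ and on $H^1$. If $y_\eta\in H^j$ with $j\ge m+3$ and $|\alpha|=j$, the chain rule gives
$$
\big(1-\mathcal E\Phi_\eta'(y_\eta)\big)\partial^\alpha y_\eta\in H^1.
$$
Hence $y_\eta\in H^{j+1}$, and we conclude by induction.
\end{proof}

\section{Matching solutions across a shell}\label{S:shell}

Here we join two solutions that are close to the same modulated wave. Fix $x_0\in\R^3$, $R>0$ and $0<\theta\le1/20$, and set
$$
r:=|x-x_0|,\qquad\tau:=\log(r/R),\qquad S(b):=\{|\tau|\le b\}.
$$
Let $0\le\chi(r)\le1$ be smooth, supported in the interior of $S(\theta)$, and equal to $1$ on $S(\theta/2)$. Given $c\in\R$ and $\gamma>0$, we consider
\begin{equation}\label{eqShell}
Pu=cu+\gamma\chi\cN(u).
\end{equation}
We call $Pu=cu$ the \emph{free equation}.

For real $a=(a_j)_{|j|\le k}$ with $a_0>0$, and for small $\eps$, define $\cN_j(\eps,a)$ by
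$$
\cN\Big(\sum_{|j|\le k}\eps^{|j|}a_je^{-ijt}\Big)=\sum_{j\in\Z}\eps^{|j|}\cN_j(\eps,a)e^{-ijt}.
$$
By the binomial expansion of
\begin{equation}\label{eqBinom}
\cN(a_0+y)=(a_0+y)^{\sigma+1}(a_0+\bar y)^\sigma,\qquad|y|<a_0,
\end{equation}
the left-hand side is a convergent power series in $\eps e^{-it}$ and $\eps e^{it}$, with real coefficients. Thus $\cN_j$ is real and smooth, including at $\eps=0$, and $|\cN_j|\le C^{|j|+1}$ locally uniformly in $a$.

\begin{defn}\label{defCarrier}(Carriers)
A \emph{carrier} of frequency $N\in\Z$ is a family
$$
B_\eps=\sum_{|j|\le k}\eps^{|j|}a_j(\eps,r)e^{-i(N+j)t},\qquad0\le\eps\le\eps_0,
$$
with $a_j$ real and smooth on $[0,\eps_0]\times S(10\theta)$, such that
\begin{equation}\label{eqODE}
(\Delta+N+j-c)a_j=\gamma\chi\cN_j(\eps,a),\qquad|j|\le k,
\end{equation}
and such that $a_0>0$ and $a_1+a_{-1}\ne0$ on $[0,\eps_0]\times S(\theta)$.
\end{defn}

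A carrier solves \eqref{eqShell} up to order $\eps^{k+1}$:
\begin{equation}\label{eqRem}
PB_\eps=cB_\eps+\gamma\chi\big(\cN(B_\eps)-\mathcal R_\eps\big),\qquad\mathcal R_\eps:=\sum_{|j|>k}\eps^{|j|}\cN_j(\eps,a)e^{-i(N+j)t}.
\end{equation}
We denote by $B_\eps^\In$ and $B_\eps^\Out$ the radial solutions of the free equation, with the same frequencies, that agree with $B_\eps$ for $\tau\le-\theta$ and for $\tau\ge\theta$ respectively. We now fix a carrier.

\begin{prop}\label{propCont}
There are positive constants $C$ and $(C_n)_{n\in\Z}$ such that the following holds for small $\eps>0$. Let $w=\sum_nw_n(x)e^{-int}$ be a finite sum, with $w_n$ real, that solves the free equation on $S(10\theta)$ and satisfies
\begin{equation}\label{eqTol}
\sum_nC_n\sup_{S(10\theta)}|w_n|\le\eps^{k+1}.
\end{equation}
Then \eqref{eqShell} has a smooth reversible solution $u$ on $\T\times S(\theta)$, equal to $B_\eps^\In+w$ near $\tau=-\theta$, with
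$$
\|u-B_\eps\|_{C^m(\T\times S(\theta))}\le C\eps^{k+1}.
$$
The same holds with $B_\eps^\Out+w$ and $\tau=\theta$.
\end{prop}

\begin{proof}
The two cases are symmetric, and we treat the first. Expand a function on $\T\times\mathbb S^2$ as $z=\sum z_{n\ell}e^{-int}$, where $z_{n\ell}$ is a spherical harmonic of degree $\ell$. Using the normalized measure on $\mathbb S^2$, set for $s\ge0$
$$
|z|_s:=\sum_{n,\ell}(1+\ell)e^{s(\ell+2R|n|)}\|z_{n\ell}\|_{L^2}.
$$
The product of two harmonics of degrees $\ell\le\ell'$ has at most $2\ell+1$ components, of degrees at most $\ell+\ell'$. Also, $\|z_{n\ell}\|_{L^\infty}\le\sqrt{2\ell+1}\,\|z_{n\ell}\|_{L^2}$. It follows that $|zz'|_s\le4|z|_s|z'|_s$. By \eqref{eqBinom}, for $s\le3\theta$ the map $\cN$ is therefore Lipschitz on a ball of fixed radius around $a_0e^{-iNt}$, uniformly on $S(\theta)$. Moreover, $|\mathcal R_\eps|_{3\theta}\lesssim\eps^{k+1}$.

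If $(P-c)z=g$, then $v:=r^{1/2}z_{n\ell}$ satisfies
\begin{equation}\label{eqMode}
\partial_\tau^2v=q_{n\ell}v+r^{5/2}g_{n\ell},\qquad q_{n\ell}:=(\ell+\tfrac12)^2+r^2(c-n).
\end{equation}
We first apply this to $w$, with $g=0$. For fixed $n$ and large $\ell$, we have $q_{n\ell}\ge\ell^2/4$ on $S(10\theta)$. The maximum principle then gives
$$
\|w_{n\ell}(\tau)\|_{L^2}\le C(n)e^{-4\theta\ell}\sup_{S(10\theta)}|w_n|,\qquad|\tau|\le\theta,\quad\ell\ge0.
$$
Together with interior elliptic estimates, this allows us to choose the $C_n$ so that \eqref{eqTol} implies $|w(\tau)|_{3\theta}\le\eps^{k+1}$ for $|\tau|\le\theta$, and $\|w\|_{C^m(\T\times S(\theta))}\le\eps^{k+1}$.

We look for $u=B_\eps+w+z$, where $z$ has zero Cauchy data at $\tau=-\theta$. By \eqref{eqRem}, we need
$$
(P-c)z=g(z):=\gamma\chi\big(\cN(B_\eps+w+z)-\cN(B_\eps)+\mathcal R_\eps\big).
$$
On $S(\theta)$ we have $|q_{n\ell}|^{1/2}\le\ell+2R|n|+C$. So the Duhamel kernel of \eqref{eqMode} is $O(e^{(\ell+2R|n|)|\tau-\tau'|})$. With $s(\tau):=2\theta-\tau\in[\theta,3\theta]$, the Duhamel operator $\mathcal D$ thus satisfies
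$$
|\mathcal Dg(\tau)|_{s(\tau)}\lesssim\int_{-\theta}^\tau|g(\tau')|_{s(\tau')}\,d\tau'.
$$
As long as $|z|_s$ is small, $g$ is Lipschitz in $z$ and $|g(z)|_s\lesssim\eps^{k+1}+|z|_s$. The Picard iterates for the Volterra equation $z=\mathcal Dg(z)$ are therefore $O(\eps^{k+1})$, and converge to a reversible solution.

This solution vanishes near $\tau=-\theta$, because $\chi$ does. Since $s(\tau)\ge\theta$, all its time and angular derivatives are $O(\eps^{k+1})$. The equation then shows that $z$ is smooth, and bounds its radial derivatives up to order $m$ in the same way.
\end{proof}

\begin{prop}\label{propGlue}
Let $C_*>0$, let $\eps>0$ be small depending on $C_*$, and let $0\le\eta\le\eps^{k+1}$. Let $u^\In,u^\Out$ be smooth reversible solutions of
$$
Pu=cu+\gamma\cN(u)+\eta|u|^2u\quad\text{on }\T\times S(\theta/2),
$$
both within $C_*\eps^{k+1}$ of $B_\eps$ in $C^m$. Then there exist a real function $h\in C_c^\infty(\R^3\times(0,\infty))$, supported in $x\in S(\theta/4)$, with $\|h\|_k\lesssim\eps$, and a smooth, reversible, nowhere vanishing solution of
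$$
Pu=cu+\gamma\big(1+h(x,|u|^2)\big)\cN(u)+\eta|u|^2u\quad\text{on }\T\times S(\theta/2)
$$
that equals $u^\In$ for $\tau\le-\theta/4$ and $u^\Out$ for $\tau\ge\theta/4$.
\end{prop}

\begin{proof}
Write $u^\In=e^{-iNt}\sqrt{\rho^\In}\,e^{i\varphi^\In}$ with $\varphi^\In=O(\eps)$, and similarly for $u^\Out$. The densities are even in $t$, the phases are odd, and both pairs satisfy
\begin{equation}\label{eqCE}
\partial_t\rho+2\nabla\cdot(\rho\nabla\varphi)=0.
\end{equation}
Let $\zeta(r)$ be smooth, equal to $0$ for $\tau\le-\theta/8$ and to $1$ for $\tau\ge\theta/8$. We interpolate the phases and the initial densities:
$$
\varphi:=\varphi^\In+\zeta(\varphi^\Out-\varphi^\In),\qquad\rho|_{t=0}:=\big(\rho^\In+\zeta(\rho^\Out-\rho^\In)\big)\big|_{t=0}.
$$
The flow $\Phi_t$ of $2\nabla\varphi$ moves points by $O(\eps)$ during one period. Since $\nabla\varphi$ is odd about $t=0$ and about $t=\pi$, we have $\Phi_{-t}=\Phi_t=\Phi_{2\pi-t}$. Solving \eqref{eqCE} along this flow therefore gives an even, $2\pi$-periodic density $\rho$ on $S(\theta/3)$.

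A characteristic through a point with $|\tau|\ge\theta/4$ stays in $\{|\tau|>\theta/8\}$. So $\rho=\rho^\In$ for $\tau\le-\theta/4$ and $\rho=\rho^\Out$ for $\tau\ge\theta/4$, and we extend $\rho$ to $S(\theta/2)$ accordingly. The difference $\rho-\rho^\In$ solves \eqref{eqCE} with the source $-2\nabla\cdot(\rho^\In\nabla(\varphi-\varphi^\In))$. Integrating along characteristics, we get
\begin{equation}\label{eqClose}
\|\rho-\rho^\In\|_{C^{m-2}}+\|\varphi-\varphi^\In\|_{C^m}\lesssim\eps^{k+1}.
\end{equation}

Now set $u:=e^{-iNt}\sqrt\rho\,e^{i\varphi}$, and define $H(t,x)$ by
$$
Pu=cu+\gamma(1+H)\cN(u)+\eta|u|^2u.
$$
Equation \eqref{eqCE} says exactly that $Pu/u$ is real. So $H$ is real, and by reversibility it is even in $t$. It is supported in $S(\theta/4)$. As $m-4=2k$, \eqref{eqClose} gives $\|H\|_{C^{2k}}\lesssim\eps^{k+1}$.

It remains to express $H$ as a function of $(x,\rho)$. With $p:=2a_0(a_1+a_{-1})$, which does not vanish, we have $\rho=a_0^2+\eps p\cos t+O(\eps^2)$ in $C^{2k}$. By Lemma \ref{lemEven}, with $y=\cos t$,
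$$
\rho=a_0^2+\eps\big(py+\eps\tilde g(y,x)\big),\qquad H=\tilde H(y,x),\qquad\|\tilde g\|_{C^k}\lesssim1,\quad\|\tilde H\|_{C^k}\lesssim\eps^{k+1}.
$$
For small $\eps$, the map $y\mapsto py+\eps\tilde g(y,x)$ is a diffeomorphism of $\R$. Its inverse $Y(\cdot,x)$ is bounded in $C^k$, jointly in both variables, on bounded sets. We set
$$
h(x,s):=\tilde H\Big(Y\Big(\frac{s-a_0^2}\eps,x\Big),x\Big).
$$
Then $h(x,\rho)=H$, and $h$ is supported where $|s-a_0^2|\lesssim\eps$. Each derivative costs at most a factor $\eps^{-1}$, so $\|h\|_k\lesssim\eps$.
\end{proof}

\section{Radial carriers}\label{S:carriers}

We need two carriers: one with negative frequencies, on the unit sphere, and one with positive frequencies, in a small cavity.

\begin{prop}\label{propOuter}
Let $x_0=0$, $R=1$, $\theta=1/20$, $c=0$, and let $\gamma>0$ be small. There is a carrier $B_\eps$ of frequency $N=-k-1$ with the following property. For small $\eps>0$ and $0\le\eta\le\eps^{k+1}$, the equation
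$$
Pu=\gamma\chi\cN(u)+\eta|u|^2u
$$
has a smooth reversible solution $u_\eta^\Out$ for $|x|\ge e^{-\theta}$. It is $O(e^{-|x|})$ together with all its derivatives, and
$$
\|u_\eta^\Out-B_\eps\|_{C^m(\T\times S(\theta))}\le C\eps^{k+1},
$$
with $C$ independent of $\eps$ and $\eta$.
\end{prop}

\begin{proof}
Let $\kappa:=\sqrt{k+1}$ and $\kappa':=\sqrt{k+2}$. For $r\ge e^\theta$, take
$$
a_0=e^{-\kappa r}/r,\qquad a_{-1}=e^{-\kappa'r}/r,\qquad a_j=0\ \text{ otherwise},
$$
and continue these functions inwards by the ordinary differential system \eqref{eqODE}. When $\gamma=0$ the formulas remain valid for all $r$. By continuity, we obtain a carrier for small $\gamma$.

We look for $u=B_\eps+r^{-1}e^{-iNt}z$, with $z=\sum_jz_j(r)e^{-ijt}$. The equation becomes $z_j''=(\kappa^2-j)z_j+g_j$, where
$$
\sum_jg_je^{-ijt}=g:=re^{iNt}\Big(\gamma\chi\big(\cN(u)-\cN(B_\eps)+\mathcal R_\eps\big)+\eta|u|^2u\Big).
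$$
We solve it from infinity:
\begin{equation}\label{eqVolt}
z_j(r)=\int_r^\infty\frac{\sinh\big(\sqrt{\kappa^2-j}\,(r'-r)\big)}{\sqrt{\kappa^2-j}}\,g_j(r')\,dr'.
\end{equation}
Let $b:=\kappa'-\kappa$. By concavity, $\operatorname{Re}\sqrt{\kappa^2-j}\le\kappa+b|j|$ for every $j\in\Z$. So the kernel is bounded by $r'e^{(\kappa+b|j|)(r'-r)}$.

We use the algebra norm $[z]_r:=\sum_je^{br|j|}|z_j(r)|$, and set $Z(r):=e^{\kappa r}[z]_r$. We have $[re^{iNt}B_\eps]_r\lesssim e^{-\kappa r}$. On the support of $\chi$, we also have $[e^{iNt}B_\eps-a_0]_r\lesssim\eps$ and $[e^{iNt}\mathcal R_\eps]_r\lesssim\eps^{k+1}$. By \eqref{eqBinom}, as long as $Z$ is small,
$$
[g]_r\lesssim e^{-3\kappa r}\big(\eps^{k+1}+Z(r)\big),
$$
and the corresponding Lipschitz bound holds. Hence the right-hand side of \eqref{eqVolt}, measured in the norm $e^{\kappa r}[\,\cdot\,]_r$, is at most
$$
C\int_r^\infty r'e^{-2\kappa r'}\big(\eps^{k+1}+Z(r')\big)\,dr'.
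$$
The weight is integrable, so the Picard iterates converge to a reversible solution with $Z\lesssim\eps^{k+1}$. The factors $e^{br|j|}$ control the time derivatives, and the equation controls the radial ones. Since $\kappa>1$, the decay follows.
\end{proof}

\begin{prop}\label{propInner}
For every $\delta_0>0$, there exist radii $\delta/2<r_0<\delta<\delta_0$, an integer $N>k$ with $N+k<\pi^2/(\delta-r_0)^2$, constants $c\ge1$ and $\gamma>0$, a shell with $S(10\theta)\subset\{r_0<r<\delta\}$, and a carrier $B_\eps$ of frequency $N$ on this shell, with the following property.

For each small $\eps$, there is a smooth radial potential $Q\ge0$ on the ball $\{r\le\delta\}$, equal to $c$ for $r\ge r_0$, such that $B_\eps$ extends smoothly to this ball, solves $PB_\eps=QB_\eps$ outside $S(\theta)$, and vanishes at $r=\delta$.
\end{prop}

\begin{proof}
We start from a double well. Let $\beta_0\ge0$ be smooth and positive exactly on $(\frac13,\frac23)$. Let $E_1<E_2<E_3$ be the first Dirichlet eigenvalues of $-\partial_r^2+M\beta_0$ on $(0,1)$. As $M\to\infty$, they converge to those of $-\partial_r^2$ on $(0,\frac13)\cup(\frac23,1)$, namely $9\pi^2$, $9\pi^2$ and $36\pi^2$. Take $M$ large, and set
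$$
\delta:=\sqrt{E_2-E_1},\qquad Q_0(r):=c+\delta^{-2}M\beta_0(r/\delta),
$$
where $c\in[1,2)$ is such that $N:=c+E_1/\delta^2$ is an integer. Then $\delta<\delta_0$ and $N>k$. The Dirichlet eigenvalues of $-\partial_r^2+Q_0$ on $(0,\delta)$ are $N$, $N+1$, and numbers larger than $N+k$.

Let $\phi_0,\phi_1$ be the first two eigenfunctions, normalized by $\phi_j'(\delta)=-1$. Choose $r_0>2\delta/3$ so close to $\delta$ that both are positive on $[r_0,\delta)$ and that $N+k<\pi^2/(\delta-r_0)^2$. Then choose any shell as in the statement.

On $(0,\delta/3)$, the functions $\phi_0,\phi_1$ are sines of different frequencies, so their squares are linearly independent. We can thus find $q_0,q_1\in C_c^\infty(0,\delta/3)$ with $\int q_i\phi_j^2\,dr$ equal to $1$ if $i=j$ and to $0$ otherwise. Given small parameters $\alpha=(\alpha_j)_{|j|\le k}$, set $Q:=Q_0+\alpha_0q_0+\alpha_1q_1$. We solve, inwards from $r=\delta$,
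$$
v_j''+(N+j-Q)v_j=\gamma\chi r\cN_j(\eps,v/r),\qquad v_j(\delta)=0,\qquad
v_j'(\delta)=\begin{cases}-1,&j=0,1,\\ \alpha_j,&\text{otherwise.}\end{cases}
$$
We want $v_j(0)=0$ for all $|j|\le k$. This holds at $(\alpha,\gamma,\eps)=0$, where $v_0=\phi_0$, $v_1=\phi_1$ and the other components vanish.

At that point, the Jacobian of $\alpha\mapsto v(0)$ is diagonal. For $j=0,1$, the Wronskian identity gives $\phi_j'(0)\,\partial_{\alpha_i}v_j(0)=\int q_i\phi_j^2\,dr$ for $i=0,1$. For the other $j$, the diagonal entry is nonzero because $N+j$ is not an eigenvalue. The implicit function theorem yields a smooth solution $\alpha(\gamma,\eps)$, which vanishes when $\gamma=0$.

Fix $\gamma>0$ small and set $a_j:=v_j/r$. These functions are smooth at the center, since $Q$ is constant near $r=0$. By continuity, $Q\ge0$, and $a_0>0$ and $a_1+a_{-1}>0$ on $S(\theta)$.
\end{proof}

\section{Linear estimates in the trap}\label{S:trap}

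We now construct the potential that connects the cavities to the outer shell. Let
$$
\mathcal A:=\{\tfrac12\le|x|\le2\}.
$$
A \emph{cavity} consists of radii $\delta/2<r_0<\delta$, a smooth radial potential $Q\ge0$ on $\{r\le\delta\}$ equal to a constant $c$ for $r\ge r_0$, a finite set $I_+$ of positive integers smaller than $\pi^2/(\delta-r_0)^2$, and, for each $n\in I_+$, a real radial solution $g_n$ of $(\Delta+n-c)g_n=0$ on $\{r_0\le r\le\delta\}$ with $g_n(\delta)=0$. We place two copies at $x_\pm:=\pm2\delta e_1$, and set
$$
\Omega_\pm:=\{r_0<|x-x_\pm|<\delta\}.
$$

\begin{prop}\label{propTrap}
Let $I_-$ be a finite set of negative integers. For $n\in I_-$, let $g_n$ be a real radial solution of $(\Delta+n)g_n=0$ on $\R^3\setminus\{0\}$. For every $\omega>0$, there exists $\delta_0\in(0,\frac1{10})$ such that the following holds for every cavity with $\delta<\delta_0$.

There is $R'\in(2,3)$ and, for all large $\lambda$, there are a number $A_\lambda>0$, a potential $0\le V_\lambda\in C_c^\infty(\{|x|<\frac12\})$ equal to $Q(|x-x_\pm|)$ for $|x-x_\pm|\le\delta$, and real solutions $w_n$ of
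\begin{equation}\label{eqLin}
(-\Delta+V_\lambda-n)w_n=0\quad\text{in }D:=\{|x|<R',\ |x-x_+|>r_0,\ |x-x_-|>r_0\},
\end{equation}
such that, as $\lambda\to\infty$:
\begin{enumerate}
\item for $n\in I_-$, $\sup_{\mathcal A}|w_n-g_n|\le\omega$, and $A_\lambda w_n\to0$ uniformly on $\Omega_\pm$;
\item for $n\in I_+$, $w_n\to0$ uniformly on $\mathcal A$, and $A_\lambda w_n\to\pm g_n(|x-x_\pm|)$ locally uniformly on $\Omega_\pm$.
\end{enumerate}
\end{prop}

We begin with a version of B\^ocher's theorem. For $n<0$, set
$$
s_n(r):=\frac{\sinh(\sqrt{-n}\,(3-r))}r,\qquad b_n(r):=\frac{\sinh(\sqrt{-n}\,r)}r.
$$

\begin{lem}\label{lemBocher}
Let $n<0$ and $\varrho_i\to0$. Let $v_i$ be positive solutions of $(\Delta+n)v_i=0$ in $\{\varrho_i<|x|<3\}$ that vanish on $\{|x|=3\}$. Then $v_i/v_i(e_3)\to s_n/s_n(1)$ uniformly on $\mathcal A$.
\end{lem}

\begin{proof}
By the Harnack inequality and the maximum principle, any subsequence has a further subsequence converging locally uniformly to a positive solution $v$ in $\{0<|x|<3\}$, which vanishes on $\{|x|=3\}$. Its spherical mean is a multiple of $s_n$, so it is $O(1/r)$. By positivity, the component of $v$ of degree $\ell$ is bounded by $2\ell+1$ times this mean. On the other hand, a nonzero component of degree $\ell$ that vanishes at $r=3$ grows like $r^{-\ell-1}$ at the origin, because $n<0$. Hence $v$ is radial.
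\end{proof}

\begin{proof}[Proof of Proposition \ref{propTrap}]
$\;$

\emph{$\triangleright$ The potential.}
Fix an even, nonzero $\beta\in C_c^\infty(-1,1)$ with $0\le\beta\le1$. For an odd function $\psi$, we have $\psi(\xi)^2\le|\xi|\int_0^1|\psi'|^2$ on $[-1,1]$, so
\begin{equation}\label{eqOdd}
\int\beta\psi^2\le\int|\psi'|^2.
\end{equation}
In contrast, the test function $\cos(\pi\xi/2M)$ shows that, for $M$ large, the first Dirichlet eigenvalue of $-\partial_\xi^2+1-\beta$ on $(-M,M)$ is less than $1$. Fix such an $M$, and let $0\le\phi\le1$ be the corresponding eigenfunction. Choose $0<\mu<\nu<1$ with $\mu^2$ larger than this eigenvalue.

Let $C_0$ be the absolute constant coming from the Harnack inequality below. Fix $L\ge10$ such that
\begin{equation}\label{eqL}
\nu(L-8)\ge2C_0+\mu L+2,
\end{equation}
and set $A_\lambda:=e^{-(2C_0+\mu L+1)\lambda}$. We require $(L+3)\delta_0\le\frac14$.

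We use the variable $X:=x/\delta$. Let $V_*\ge0$ be smooth, even in $X_1$, supported in $\{|X|<4\}$, and equal to $Q(|x-x_\pm|)$ on the two cavities. Let $0\le\Theta(X)\le1$ be smooth, even in $X_1$, equal to $1$ for $4\le|X|\le L$, and positive exactly on
$$
\{|X|<L+1,\ |X-2e_1|>1,\ |X+2e_1|>1\}.
$$
We define
$$
V_\lambda:=V_*+\delta^{-2}\lambda^2\,\Theta(X)\big(1-\beta(\lambda X_1)\big).
$$
In the variable $X$, the equation in \eqref{eqLin} reads $(-\Delta_X+q)w=0$, with $q:=\delta^2(V_\lambda-n)$.

\emph{$\triangleright$ Negative frequencies.}
Let $n\in I_-$. Let $v$ be the Dirichlet Green function of $-\Delta+V_\lambda-n$ in $\{|x|<3\}$ with pole at $x_+$, normalized so that its maximum on $\{|X-2e_1|=\frac12\}$ is $1$. By the maximum principle, $0<v\le1$ in $D$.

For large $\lambda$ we have $0\le q\le2\lambda^2$, so the Harnack inequality holds with an absolute constant on balls of radius $1/\lambda$ in $X$. Chaining $O(\lambda)$ such balls, we find an absolute constant $C_0$ such that
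\begin{equation}\label{eqHar}
\begin{gathered}
v\ge e^{-C_0\lambda}\quad\text{on }\{|X|\le5,\ |X-2e_1|\ge\tfrac12\},\\
v|_{X=(L+2)e_3}\ge e^{-C_0\lambda}\,v|_{X=(L-3)e_3}.
\end{gathered}
\end{equation}
On the box $\{|X_1|<M/\lambda,\ |X_2|<1,\ 0<X_3<L-2\}$, consider
$$
\underline v:=e^{-C_0\lambda}\phi(\lambda X_1)\cos\Big(\frac{\pi X_2}2\Big)\frac{\sinh(\mu\lambda(L-2-X_3))}{\sinh(\mu\lambda(L-2))}.
$$
Since $q\le\lambda^2(1-\beta(\lambda X_1))+O(1)$, our choice of $\mu$ makes $\underline v$ a subsolution for large $\lambda$. By \eqref{eqHar}, $\underline v\le v$ on the boundary of the box, hence also inside. Evaluating at $X=(L-3)e_3$ and using \eqref{eqHar} again, we get $v\gtrsim e^{-(2C_0+\mu L)\lambda}$ at $X=(L+2)e_3$. For $|X|\ge L+1$, the equation does not depend on $\lambda$. A last application of the Harnack inequality therefore gives
\begin{equation}\label{eqLower}
v|_{x=e_3}\gtrsim e^{-(2C_0+\mu L)\lambda}=e^\lambda A_\lambda.
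\end{equation}

Let $v'$ solve the same equation in the whole ball $\{|x|<3\}$, with boundary value $1$. Then $0\le v'\le1$. With $\varrho:=(L+1)\delta$, the maximum principle on $\{\varrho<|x|<3\}$ gives $|v'-b_n/b_n(3)|\le\varrho/|x|$ there. Write $g_n=\alpha_ns_n+\alpha_n'b_n$, and set
$$
w_n:=\alpha_ns_n(1)\,\frac v{v|_{x=e_3}}+\alpha_n'b_n(3)\,v'.
$$
By Lemma \ref{lemBocher}, $\sup_{\mathcal A}|w_n-g_n|\le\omega$ as soon as $\delta_0$ is small enough, independently of the cavity and of $\lambda$. By \eqref{eqLower}, $A_\lambda|w_n|\lesssim e^{-\lambda}$ on $D$. This proves (1).

\emph{$\triangleright$ Positive frequencies: construction.}
Let $\Omega_0:=\{\varrho<|x|<R'\}$ and $\Omega:=\Omega_0\cup\Omega_+\cup\Omega_-$. The Dirichlet eigenvalues of $\Omega_0$ are strictly decreasing in $R'$, so we can choose $R'\in(2,3)$ such that none of them belongs to $I_+$. Those of $\Omega_\pm$ are at least $\pi^2/(\delta-r_0)^2$. Thus no $n\in I_+$ is a Dirichlet eigenvalue of $-\Delta+V_*$ on $\Omega$.

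Fix $n\in I_+$, and write $\mathcal L_\lambda:=-\Delta+V_\lambda-n$. We use the following observation. Suppose that $\lambda\to\infty$ along a sequence, that $z_\lambda$ is bounded in $H_0^1(D)$, and that $\mathcal L_\lambda z_\lambda$ is bounded in $H^{-1}(D)$ and tends to $0$ in $\mathcal D'(\Omega)$. Then $z_\lambda\to0$ in $L^2(D)$. Indeed, $\int V_\lambda z_\lambda^2$ is bounded. By Fatou's lemma, any $L^2$ limit point vanishes almost everywhere on $\{\Theta>0\}$. It therefore belongs to $H_0^1(\Omega)$ and solves $(-\Delta+V_*-n)z=0$ there, so it is zero.

If $\|z_\lambda\|_{H^1}=1$ and $\mathcal L_\lambda z_\lambda\to0$ in $H^{-1}$, the observation gives $\|\nabla z_\lambda\|_{L^2}^2\le n\|z_\lambda\|_{L^2}^2+o(1)\to0$, which is absurd. By the Fredholm alternative, $\mathcal L_\lambda$ is thus invertible for large $\lambda$, with
\begin{equation}\label{eqRes}
\|\mathcal L_\lambda^{-1}\|_{H^{-1}(D)\to H_0^1(D)}\lesssim1.
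\end{equation}

Let $G\in H^1(D)$ be equal to $\pm g_n(|x-x_\pm|)$ on $\Omega_\pm$ and to $0$ elsewhere. The distribution $\mathcal L_\lambda G$ does not depend on $\lambda$ and vanishes in $\Omega$. Set $w:=G-\mathcal L_\lambda^{-1}(\mathcal L_\lambda G)$, the inverse being taken in $H_0^1(D)$, and
$$
w_n:=w/A_\lambda.
$$
Then $w$ solves \eqref{eqLin}, is odd in $x_1$, and is bounded in $H^1(D)$. By the observation, $w\to G$ in $L^2(D)$. Interior estimates give the second half of (2).

\emph{$\triangleright$ Positive frequencies: decay.}
We integrate in the variable $X$. Let $\psi(|X|)$ be a cutoff supported in $[4,L]$ and equal to $1$ on $[5,L-1]$, and set
$$
\zeta:=\psi\,e^{\nu\lambda\min(|X|,L-3)}.
$$
Agmon's identity reads
$$
\int|\nabla(\zeta w)|^2+q\zeta^2w^2=\int|\nabla\zeta|^2w^2.
$$
On the support of $\zeta$, we have $q=\lambda^2(1-\beta(\lambda X_1))-\delta^2n$. Since $\zeta w$ is odd in $X_1$, \eqref{eqOdd} bounds the left-hand side from below by $(\lambda^2-\delta^2n)\int\zeta^2w^2$. As $\nu<1$, the contribution of the gradient of the exponential can be absorbed, and we obtain
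$$
\lambda^2\int\zeta^2w^2\lesssim e^{10\nu\lambda}+e^{2\nu\lambda(L-3)}\|w\|_{L^2(|X|\ge L-1)}^2.
$$
In particular,
\begin{equation}\label{eqAgmon}
\|w\|_{L^2(L-3\le|X|\le L-2)}\lesssim\lambda^{-1}\Big(e^{-\nu(L-8)\lambda}+\|w\|_{L^2(|X|\ge L-1)}\Big).
\end{equation}
Next, let $\tilde\psi$ be a cutoff equal to $0$ for $|X|\le L-3$ and to $1$ for $|X|\ge L-2$. Then $\tilde\psi w\in H_0^1(D)$ and $\mathcal L_\lambda(\tilde\psi w)=-2\nabla\cdot(w\nabla\tilde\psi)+w\Delta\tilde\psi$. By \eqref{eqRes},
$$
\|w\|_{L^2(|X|\ge L-2)}\lesssim\|w\|_{L^2(L-3\le|X|\le L-2)}.
$$
Combining this with \eqref{eqAgmon} and then \eqref{eqL}, we get for large $\lambda$
$$
\|w\|_{L^2(|X|\ge L-2)}\lesssim e^{-\nu(L-8)\lambda}\le e^{-\lambda}A_\lambda.
$$
Interior estimates now give $\sup_{\mathcal A}|w_n|\lesssim e^{-\lambda}$, which ends the proof.
\end{proof}

\section{Failure of scattering}

\begin{proof}[Proof of Theorem \ref{thmMain}]
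We may assume that $\eps_\star\le\sigma/40$. The parameters are chosen in the order $\eps$, $\delta$, $\tilde\eps$, $\lambda$, $\eta$.

\emph{$\triangleright$ The outer shell.}
Let $B_\eps$ be the carrier of Proposition \ref{propOuter}, with its data $\theta,\gamma,\chi$. Note that $S(10\theta)\subset\mathcal A$. Let $C_*$ exceed by $1$ the constants $C$ of Propositions \ref{propCont} and \ref{propOuter}. Fix $\eps>0$ so small that Propositions \ref{propCont}, \ref{propGlue} and \ref{propOuter} apply, and that the correction given by Proposition \ref{propGlue} satisfies $\|h\|_k\le\eps_\star$.

All frequencies of $B_\eps$ are negative, so that
$$
B_\eps^\In=\sum_{n\in I_-}g_ne^{-int},\qquad I_-:=\{-2k-1,\dots,-1\}.
$$
Let $\delta_0$ be given by Proposition \ref{propTrap} for these $g_n$ and for $\omega:=\eps^{k+1}/(2\sum_{n\in I_-}C_n)$.

\emph{$\triangleright$ The cavities.}
Apply Proposition \ref{propInner} with this $\delta_0$, and mark the resulting carrier and shell with a tilde. Fix $\tilde\eps>0$ so small that Propositions \ref{propCont} and \ref{propGlue} apply to $\tilde B_{\tilde\eps}$, again with a correction of norm at most $\eps_\star$. We write
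$$
\tilde B_{\tilde\eps}^\Out=\sum_{n\in I_+}g_ne^{-int},\qquad I_+:=\{\tilde N-k,\dots,\tilde N+k\}.
$$
Together with $\delta$, $r_0$ and $Q$, these data form a cavity. Proposition \ref{propTrap} provides a reversible solution
$$
W:=\sum_{n\in I_-\cup I_+}w_ne^{-int}
$$
of $PW=V_\lambda W$ in $D$. Fix $\lambda$ so large that $W-B_\eps^\In$ satisfies \eqref{eqTol} on the outer shell, and that $\pm A_\lambda W-\tilde B_{\tilde\eps}^\Out$ satisfies the corresponding condition on the shell centered at $x_\pm$. Set $V:=V_\lambda$ and $A:=A_\lambda$.

\emph{$\triangleright$ The solution in a ball.}
On the shell centered at $x_\pm$, we apply Proposition \ref{propCont} twice. From the outside, it continues $\pm AW$. From the inside, with $w=0$, it continues $\tilde B_{\tilde\eps}$, which is an exact solution in the inner ball. We glue these two continuations by Proposition \ref{propGlue} with $\eta=0$, and call $h_\pm$ the resulting correction. Multiplying by $\pm A^{-1}$, we obtain a smooth solution in the whole cavity that agrees with $W$ outside the shell. We then continue $W$ across the outer shell, from the inside, by Proposition \ref{propCont}.

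The result is a smooth reversible function $U$ on $\T\times\{|x|\le e^\theta\}$ satisfying
$$
PU=VU+K_0\big(1+h_0(x,|U|^2)\big)\cN(U),
$$
where
$$
K_0:=\gamma\chi(|x|)+A^{2\sigma}\tilde\gamma\sum_\pm\tilde\chi(|x-x_\pm|),\qquad h_0(x,s):=\sum_\pm h_\pm(x,A^2s).
$$
Moreover, $U$ does not vanish on the support of $K_0$, and it is within $(C_*-1)\eps^{k+1}$ of $B_\eps$ in $C^m(\T\times S(\theta))$.

\emph{$\triangleright$ The cubic term and the exterior.}
Since $U\ne0$ on the support of $K_0$, Lemma \ref{lemPert} applies with $R_1=e^\theta$ and $R_2=e^{\theta/2}$. Fix $0<\eta\le\eps^{k+1}$ so small that $U_\eta$ is within $C_*\eps^{k+1}$ of $B_\eps$ in $C^m(\T\times S(\theta/2))$. On $S(\theta/2)$, we have $V=0$, $h_0=0$ and $K_0=\gamma$. We can therefore glue $U_\eta$ to the exterior solution $u_\eta^\Out$ of Proposition \ref{propOuter}, using Proposition \ref{propGlue}. Call $h_1$ the resulting correction.

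We obtain a nonzero smooth function $v$ on $\T\times\R^3$, which is $O(e^{-|x|})$ with all its derivatives, and which solves
$$
Pv=\eta|v|^2v+Vv+K_0\big(1+(h_0+h_1)(x,|v|^2)\big)\cN(v).
$$
Finally, set
$$
u:=\sqrt\eta\,v,\qquad K:=\eta^{-\sigma}K_0,\qquad h(x,s):=(h_0+h_1)(x,s/\eta).
$$
Then $u$ solves \eqref{eqNLS}. The three corrections have disjoint supports in $x$, contained in $\{|x|<2\}$, and $\|\cdot\|_k$ is invariant under dilations in $s$. Hence $\|h\|_k\le\eps_\star$, and Assumption \ref{assum} holds.

\emph{$\triangleright$ Conclusion.}
Free solutions converge weakly to $0$ as $t\to\pm\infty$, whereas $u(2\pi j)=u(0)\ne0$ for all $j\in\Z$. So \eqref{eqScat} fails in both time directions. The integrals of $\langle x\rangle^{-7}|u|^2$ and of $|u|^4$ over one period are positive, so their integrals over $\R^+\times\R^3$ diverge.
\end{proof}

\end{document}
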